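\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\V}{\overline V}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf Homogenization and collective transport\\ for interacting motor proteins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an infinite array of two-state motor proteins which move in periodic potentials, switch at rates depending on position and load, and exert forces on their neighbors. The system is not attractive and its invariant measures are unknown. Under an explicit condition, satisfied by all sufficiently fast position-dependent rates, we prove that the positions converge with an algebraic rate to the viscosity solution of a Hamilton-Jacobi equation. For a chain, the density converges to the entropy solution of a conservation law. For springs of any given stiffness and fast switching, an explicit integral, when nonzero, gives the direction in which the array moves at every density. For slow switching, homogenization can fail. The main tool is a comparison principle which holds for the mean positions but not for the trajectories.
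\end{abstract}

\noindent{\bf AMS Class. No:} 35B27, 49L25, 60K35, 92C05

\section{Introduction}

This paper concerns the behavior, as $\e\to0$, of $\e X_k(t/\e)$, where $(X_k,S_k)_{k\in\Z^d}$, with values in $\R\times\{1,2\}$, solves
\begin{equation}\label{model}
\begin{cases}
dX_k=\big(F_k(X)-\psi_y^{S_k}(X_k)\big)\,dt+\sqrt2\,dW_k,\\[1mm]
S_k\ \text{ jumps from $i$ to $3-i$ at rate }\ \nu^i\big(X_k,F_k(X)\big).
\end{cases}
\end{equation}
Here $X_k$ is the position of the $k$-th motor along the filament, $S_k$ is its conformation, the $W_k$ are independent Brownian motions, and
$$F_k(x)=F\big((x_{k+e}-x_k)_{|e|=1}\big)$$
is the force exerted by the neighbors together with any external load. The motors form a chain if $d=1$ and a sheet if $d=2$. The main example, which covers springs and soft repulsion, is
\begin{equation}\label{springs}
F_k(x)=\sum_{i=1}^d\big(U'(x_{k+e_i}-x_k)-U'(x_k-x_{k-e_i})\big)\quad\text{with $U$ convex}.
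\end{equation}

When $F$ equals a constant $f$, the motors are independent and have an asymptotic velocity $v(f)$, called the force-velocity relation. If $f=0$ and $\psi^2=0$, the law of $(\e X_k(t/\e),S_k(t/\e))$ solves the one-dimensional case of the Fokker-Planck system of Mirrahimi and Souganidis \cite{MS}. They proved that the mass concentrates on a line of slope $D\overline H(0)$, which is $v(0)$ in our notation. Other results on a single motor can be found in \cite{CHK,PS,PeS,DK}.

In muscle contraction and in intracellular traffic, however, motors work in large coupled groups. Mean field theory and simulations predict that the coupling changes the velocity and can even destabilize uniform motion \cite{JP,JAP,CFV,VFS}. We ask which macroscopic law replaces the one of \cite{MS} for such a group, and whether the group still moves.

We assume throughout that, for $i=1,2$,
\begin{equation}\label{A1}
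\begin{array}{c}\psi^i(y)\text{ and }\nu^i(y,f)\text{ are smooth and $1$-periodic in }y,\\ \nu^i\text{ is positive, bounded and Lipschitz},\end{array}
\end{equation}
and that, with $F_e$ denoting the partial derivatives of $F$,
\begin{equation}\label{A2}
F\text{ is smooth},\qquad F_e\ge0\quad\text{and}\quad\textstyle\sum_eF_e\le\kappa .
\end{equation}
Our structural assumption is that there exists $\theta>0$ such that, for $i=1,2$ and all $(y,f)$,
\begin{equation}\label{H}
\theta\,|\psi^1_y-\psi^2_y|\le\nu^i,\qquad|\nu^i_f|\le\theta,\qquad
2\kappa+\psi^i_{yy}+\theta^{-1}|\nu^i_y|\le\nu^{3-i}.
\end{equation}
For arbitrary $\psi^i$ and $F$, and rates of the form $\Lambda\nu^i(y)$, this holds with $\theta=\sqrt\Lambda$ for all large $\Lambda$. All the data, including $\Lambda$, stay fixed as $\e\to0$.

A configuration is a sequence $z=(x_k,\sigma_k)_{k\in\Z^d}$ in which $x_k$ grows at most polynomially. The first result is

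\begin{theorem}\label{thm:homo}
Assume \eqref{A1}, \eqref{A2} and \eqref{H}. There exists a Lipschitz function $\V:\R^d\to\R$ with the following property. Let $u_0$ be Lipschitz and let $u$ be the Lipschitz viscosity solution of
\begin{equation}\label{HJ}
u_t=\V(Du)\ \text{ in }\R^d\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
For each $R>0$ there is $C>0$ such that, for all $\e\in(0,\frac12)$ and all initial configurations,
$$\P\Big(\sup_{|\e k|\le R,\ 0\le t\le R}\big|\e X_k(t/\e)-u(\e k,t)\big|>C\big(\eta+\e^{1/4}|\ln\e|\big)\Big)\le\exp(-\e^{-1/2}),$$
where $\eta=\sup_k(1+|\e k|)^{-2}|\e x_k-u_0(\e k)|$.
\end{theorem}

In particular, the collective velocity depends only on the mean spacing of the motors. It keeps no memory of their initial conformations or microscopic arrangement.

The obstacle to such a result is that \eqref{model} is not attractive, that is, order preserving. Two copies of a motor at nearby positions switch at different rates, then feel different forces, and so overtake each other. We work instead with the mean positions
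$$M_k(t,z)=\E_z X_k(t),$$
and write $z\preceq z'$ if $x_k'-x_k\ge\theta^{-1}\1_{\{\sigma_k\ne\sigma_k'\}}$ for all $k$.

\begin{theorem}\label{thm:comp}
Assume \eqref{A1}, \eqref{A2} and \eqref{H}.

(i) If $z\preceq z'$, then $M_k(t,z)\le M_k(t,z')$ for all $k$ and $t\ge0$.

(ii) Let $\tilde F$ satisfy \eqref{A2}, with mean positions $\tilde M_k$. If $\tilde F\ge F$, then $\tilde M_k\ge M_k$.
\end{theorem}

By (ii), if $f_-\le F\le f_+$, then $v(f_-)\le\V\le v(f_+)$. Hence transport survives interactions that are too weak to stall one motor. The next result shows that it also survives strong interactions, and identifies its direction.

\begin{theorem}\label{thm:dir}
Assume \eqref{A1} with $\nu^i$ independent of $f$, and replace the rates by $\Lambda\nu^i$. Let $F$ be given by \eqref{springs}, with $U$ smooth and $0<\kappa_0\le U''\le\kappa_1$. If
$$f_0=-\int_0^1\frac{\nu^2\psi^1_y+\nu^1\psi^2_y}{\nu^1+\nu^2}\,dy\ne0,$$
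then there exist $c,\Lambda_0>0$ such that, for all $\Lambda\ge\Lambda_0$, \eqref{H} holds and
$$f_0\,\V(p)\ge c\quad\text{for all }p\in\R^d .$$
\end{theorem}

Note that $f_0=0$ for constant rates. The transport in Theorem \ref{thm:dir} is thus produced by the same feature that destroys attractiveness.

For a chain, Theorem \ref{thm:homo} gives an equation for the density of motors along the filament,
$$n_\e(\cdot,t)=\e\sum_k\delta_{\e X_k(t/\e)} .$$

\begin{theorem}\label{thm:dens}
Assume \eqref{A1}, \eqref{A2}, \eqref{H} and $d=1$.

(i) Let $a\le u_0'\le1/a$ for some $a>0$, and let the initial positions $x^\e$ satisfy $\sup_k|\e x^\e_k-u_0(\e k)|\to0$. Then, for each $t\geq0$, $n_\e(\cdot,t)$ converges vaguely, in probability, to $n(x,t)\,dx$, where $n$ is the entropy solution of
\begin{equation}\label{CL}
n_t+\big(n\V(1/n)\big)_x=0,\qquad n(\cdot,0)=(u_0^{-1})' .
\end{equation}

(ii) If $F(q_1,q_{-1})\to0$ as $q_1\to+\infty$ and $q_{-1}\to-\infty$, then $\V(p)\to v(0)$ as $p\to+\infty$.
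\end{theorem}

The transport law of \cite{MS} is therefore the linearization of \eqref{CL} at zero density.

Finally, \eqref{H} cannot simply be dropped, even for the motors of \cite{MS}.

\begin{theorem}\label{thm:fail}
Let $d=1$.

(i) Assume \eqref{A1} and $v(f_1)>v(f_2)$ for some $f_1<f_2$. For every $\kappa>0$ there exist $F$ satisfying \eqref{A2} and initial configurations with $\sup_k|\e x^\e_k|\to0$ such that, for all $t>0$ and in probability,
$$\e X_0(t/\e)\to t\,v(f_1)\quad\text{and}\quad\e X_1(t/\e)\to t\,v(f_2).$$
In particular, the positions converge locally uniformly to no continuous function.

(ii) The hypothesis of (i) holds for some data with $\psi^2=0$ and rates independent of $f$.
\end{theorem}

In the example of (ii), multiplying both rates by a large constant restores homogenization.

Hyperbolic scaling limits without explicit invariant measures have been obtained for attractive systems; see Sepp\"al\"ainen \cite{Se}, Rezakhanlou \cite{Re}, and Bahadoran, Guiol, Ravishankar and Saada \cite{BGRS}. Deterministic monotone models are treated in \cite{FIM,CS}. Without attractiveness, the relative entropy method \cite{Y} stops at the first shock, and compensated compactness \cite{FT} needs an added viscosity which diverges on the microscopic scale. Both rely on explicit local equilibria. See \cite{Set} for a recent account. To our knowledge, Theorem \ref{thm:homo} is the first such limit, at fixed parameters, for a short range system with neither attractiveness nor explicit invariant measures.

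We do not treat hard-core repulsion, for which $\kappa=\infty$, and we do not claim that the rate $\e^{1/4}$ is optimal. We also leave open whether $v'>0$ alone implies homogenization for small $\kappa$.

Several ideas come from earlier work. Assumption \eqref{H} is an analogue of the subcharacteristic condition, under which relaxation systems \cite{N} and chains with small inertia \cite{BM,FIM} become monotone in suitable variables. Here the change of variables is made on the derivatives of the solution of the backward Kolmogorov equation, in the spirit of the intertwining relations of \cite{CJ,KS}. Martingale bounds and approximate additivity are standard in random growth \cite{K,GG}, and the last step of the proof of Theorem \ref{thm:homo} follows the theory of monotone schemes \cite{BS}.

Constants $C,c>0$ may vary between occurrences. In Sections \ref{sec:prel}--\ref{sec:vel} they depend only on the data, and never on $t$, $k$, the configuration or the slope $p$. We write $\ell_p(k)=p\cdot k$.

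Section \ref{sec:prel} collects some basic estimates. Theorem \ref{thm:comp} is proved in Section \ref{sec:comp}. In Section \ref{sec:vel} we bound the fluctuations and construct $\V$. Sections \ref{sec:conv}, \ref{sec:dir}, \ref{sec:dens} and \ref{sec:fail} contain the proofs of Theorems \ref{thm:homo}, \ref{thm:dir}, \ref{thm:dens} and \ref{thm:fail}. The construction of the dynamics is in the Appendix.

\section{Some preliminaries}\label{sec:prel}

Consider first one motor $(X,S)$ under a constant force $f$. The process $(X\bmod1,S)$ has a unique invariant probability $(\mu^1,\mu^2)$, and
\begin{equation}\label{v}
v(f)=\sum_{i=1,2}\int(f-\psi^i_y)\,d\mu^i .
\end{equation}
By the Fredholm alternative, the cell problem
$$\chi^i_{yy}+(f-\psi_y^i)(1+\chi^i_y)+\nu^i(\chi^{3-i}-\chi^i)=v(f)$$
has a smooth periodic solution. Then $Y(t)=X(t)+\chi^{S(t)}(X(t))-tv(f)$ is a martingale, and $\exp(\lambda Y(t)-C\lambda^2t)$ is a supermartingale for $|\lambda|\le1$. Hence $|\E X(t)-X(0)-tv(f)|\le C$ and, for $\gamma,a>0$,
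\begin{equation}\label{single}
\P\big(|X(t)-X(0)-tv(f)|\ge a+\gamma t\ \text{ for some }t\ge0\big)\le Ce^{-ca},
\end{equation}
with constants depending also on $f$ and $\gamma$.

To realize the jumps in \eqref{model}, we take independent Poisson measures $\Pi_k$ of unit intensity on $(0,\infty)^2$. The state $S_k$ flips at each atom $(t,a)$ of $\Pi_k$ for which $a$ is below the current rate. We write $Z=(X,S)$.

\begin{lemma}\label{lem:basic}
Assume \eqref{A1} and \eqref{A2}.

(i) For each initial configuration, \eqref{model} has a unique solution such that $\E\sup_{s\le t}|X_k(s)|$ grows polynomially in $k$ for every $t$. It is a Markov process. Each coordinate is the $L^1$ limit, as $N\to\infty$, of the corresponding coordinate of the system in which the motors with $|k|>N$ are frozen.

(ii) Let $Z,Z'$ be adapted processes which, up to a stopping time $\tau$, satisfy the equations \eqref{model} for $k\in Q\subset\Z^d$ with the same $W_k,\Pi_k$. Suppose that
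$$\delta_k(t)=\E\sup_{s\le t\wedge\tau}\big(|X_k(s)-X_k'(s)|+\1_{\{S_k(s)\ne S_k'(s)\}}\big)$$
grows polynomially in $k$. Then, for a constant $c_0$ and all $l\in\Z^d$,
\begin{equation}\label{speed}
\delta_l(t)\le e^{c_0t}\Big(\sum_{k\in Q}e^{-|k-l|}\delta_k(0)+\sum_{k\notin Q}e^{-|k-l|}\delta_k(t)\Big).
\end{equation}

(iii) Any two solutions, with possibly different noises, satisfy
\begin{equation}\label{path}
\sup_{s\le1}|X_k(s)-X'_k(s)|\le C\sum_je^{-|j-k|}\Big(1+|x_j-x'_j|+\sup_{s\le1}|W_j(s)-W'_j(s)|\Big).
\end{equation}
The same is true, with $W'=0$, if $X'$ solves $\dot X_k'=F_k(X')$.
\end{lemma}

We use the sub-Gaussian norm $\|Y\|_*=\inf\{\lambda>0:\E e^{Y^2/\lambda^2}\le2\}$ and two standard facts (see \cite{Ve}). The maximum of $n$ variables of norm at most $K$, independent or not, has norm at most $CK\sqrt{\ln(1+n)}$. A sum of $n$ martingale increments, each of conditional norm at most $K$, has norm at most $CK\sqrt n$.

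\section{Comparison of the mean positions -- The proof of Theorem \ref{thm:comp}}\label{sec:comp}

We first freeze the motors outside a finite set $Q$. The generator is then
$$L\Phi=\sum_{j\in Q}\big(\p_j^2\Phi+(F_j+b_j)\p_j\Phi+\nu_j\Delta_j\Phi\big),$$
where $\p_j=\p/\p x_j$, $b_j=-\psi^{\sigma_j}_y(x_j)$, $\nu_j=\nu^{\sigma_j}(x_j,F_j)$, and $\Delta_j\Phi$ is the increment of $\Phi$ when $\sigma_j$ is flipped.

Fix $l\in Q$ and let $\Phi(t,z)=\E_zX_l(t)$. By parabolic regularity, $\Phi$ is a smooth solution of $\Phi_t=L\Phi$ with $\Phi(0,z)=x_l$. By \eqref{speed}, $\p_k\Phi$ and $\Delta_k\Phi$ are bounded on bounded time intervals.

The key fact is that the effect of changing a conformation is dominated by the effect of moving the same motor.

\begin{lemma}\label{lem:cone}
Assume \eqref{A1}, \eqref{A2} and \eqref{H}. Then $\p_k\Phi\ge\theta|\Delta_k\Phi|$ for all $k\in Q$ and $t\ge0$.
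\end{lemma}

\begin{proof}
Set $G_k=\p_k\Phi$, $w_k=\Delta_k\Phi$ and $g_k^\pm=G_k\pm\theta w_k$. We show that the $g_k^\pm$ solve a cooperative system.

Fix $k$ and let a hat denote evaluation after flipping $\sigma_k$, so that $\hat w_k=-w_k$. Let $\nu_{j,y}$ and $\nu_{j,f}$ be the partial derivatives of $\nu^{\sigma_j}$ at $(x_j,F_j)$, and put
$$L_k=L-\nu_k\Delta_k,\qquad\beta=\hat b_k-b_k,\qquad b'=\p_kb_k,\qquad\alpha=-\p_kF_k,\qquad\nu'=\nu_{k,y}-\alpha\nu_{k,f}.$$
By \eqref{A2}, $0\le\alpha\le\kappa$ and $\p_kF_j\ge0$ for $j\ne k$.

Differentiating $\Phi_t=L\Phi$ with respect to $x_k$ gives
\begin{equation}\label{eqG}
(\p_t-L_k)G_k=\nu_k(\hat G_k-G_k)+(b'-\alpha)G_k+\nu'w_k+\Sigma_k,
\end{equation}
where
\begin{align*}
\Sigma_k&=\sum_{j\in Q\setminus\{k\}}\p_kF_j\,(G_j+\nu_{j,f}w_j)\\
&=\frac12\sum_{j\in Q\setminus\{k\}}\p_kF_j\Big(\big(1+\tfrac{\nu_{j,f}}\theta\big)g_j^++\big(1-\tfrac{\nu_{j,f}}\theta\big)g_j^-\Big).
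\end{align*}
The only coefficients of $L$ that depend on $\sigma_k$ are $b_k$ and $\nu_k$. Since
$$\Delta_k(b_kG_k)=b_k\p_kw_k+\beta\hat G_k\quad\text{and}\quad\Delta_k(\nu_kw_k)=-(\nu_k+\hat\nu_k)w_k,$$
applying $\Delta_k$ to the equation gives
\begin{equation}\label{eqw}
(\p_t-L_k)w_k=\beta\hat G_k-(\nu_k+\hat\nu_k)w_k .
\end{equation}
We combine \eqref{eqG} and \eqref{eqw}, and substitute $\hat G_k=\hat g_k^\mp\mp\theta w_k$, $G_k=g_k^\pm\mp\theta w_k$ and $\mp\theta w_k=\frac12(g_k^\mp-g_k^\pm)$. The result is
\begin{equation}\label{coop}
(\p_t-L_k)g^\pm_k=(\nu_k\pm\theta\beta)\,\hat g_k^\mp+(b'-\alpha-\nu_k)g_k^\pm+\frac{c^\pm}2(g_k^\mp-g_k^\pm)+\Sigma_k,
\end{equation}
with
$$c^\pm=\nu_k+\hat\nu_k+b'-\alpha\pm(\theta\beta-\nu'/\theta).$$

The first inequality in \eqref{H} gives $\nu_k\pm\theta\beta\ge0$. The second makes the coefficients of the $g_j^\pm$ in $\Sigma_k$ nonnegative. Together with the third, they give
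$$c^\pm\ge(\nu_k-\theta|\beta|)+\big(\hat\nu_k-\psi_{yy}^{\sigma_k}-2\kappa-|\nu_{k,y}|/\theta\big)\ge0 .$$
Thus \eqref{coop} is a linear parabolic system for finitely many functions of $(x,t)$, indexed by $(k,\pm,\sigma)$. It is coupled only at order zero, with bounded coefficients which are nonnegative off the diagonal, and its drifts grow at most linearly.

The $g_k^\pm$ are bounded, and $g_k^\pm(0,\cdot)=\1_{\{k=l\}}\ge0$. For $\lambda$ large and any $\delta>0$, the functions $g_k^\pm+\delta e^{\lambda t}(1+\sum_{j\in Q}x_j^2)$ form a strict supersolution which is positive initially and near infinity. Hence they cannot have a first zero. Letting $\delta\to0$ yields $g_k^\pm\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By Lemma \ref{lem:cone}, $\Phi$ is nondecreasing in each $x_k$, $k\in Q$. For $s\in[0,1]$ let $h(s)=(1-s)\Phi+s\hat\Phi$, evaluated with $x_k$ replaced by $x_k+s/\theta$. Then
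$$\theta h'(s)=\theta w_k+(1-s)G_k+s\hat G_k=(1-s)g_k^++s\hat g_k^-\ge0 .$$
So $\Phi$ does not decrease when we flip $\sigma_k$ and advance $x_k$ by $1/\theta$. Changing one site at a time and letting $Q$ increase to $\Z^d$, we obtain (i) when $z$ and $z'$ differ at finitely many sites. The general case follows from \eqref{speed}.

For (ii), let $\tilde L$ and $\tilde\Phi$ correspond to $\tilde F$. Since $|\nu^i_f|\le\theta$,
$$(\p_t-\tilde L)(\tilde\Phi-\Phi)=(\tilde L-L)\Phi\ge\sum_{j\in Q}(\tilde F_j-F_j)(G_j-\theta|w_j|)\ge0 .$$
The function $\tilde\Phi-\Phi$ vanishes initially and grows at most linearly, so the same maximum principle gives $\tilde\Phi\ge\Phi$. We conclude by letting $Q$ increase to $\Z^d$.
\end{proof}

The dynamics itself does not preserve $\preceq$ if $\nu^1_y\not\equiv0$. Indeed, take $\sigma=\sigma'\equiv1$ and $x'=x+\delta$ with $0<\delta<1/\theta$, chosen so that the two rates at site $0$ differ. Under any coupling, $\P(S_0(t)\ne S_0'(t))\ge ct$ for small $t$, whereas $\P(X_0'(t)-X_0(t)\ge1/\theta)=o(t)$.

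\section{The fluctuations and the effective velocity}\label{sec:vel}

In this section and the next we assume \eqref{A1}, \eqref{A2} and \eqref{H}. For a sequence $h$ we set
$$[h]_{k,t}=\max_{|j-k|\le2c_0t}|h_j|+\sum_je^{-|j-k|/2}|h_j| .$$

\begin{lemma}\label{lem:stab}
For all configurations $z,z'$,
\begin{align}
M_k(t,z)-M_k(t,z')&\le\sup_j(x_j-x_j')+C,\label{contr}\\
|M_k(t,z)-M_k(t,z')|&\le[x-x']_{k,t}+C.\label{local}
\end{align}
\end{lemma}

\begin{proof}
Adding an integer $n$ to all positions adds $n$ to $M_k$. If $n=\lceil\sup_j(x_j-x_j')+1/\theta\rceil$ is finite, then $z\preceq(x'+n,\sigma')$, and \eqref{contr} follows from Theorem \ref{thm:comp}.

Let $z''$ equal $z$ on $\{|j-k|\le2c_0t\}$ and $z'$ elsewhere. We compare $z''$ with $z'$ using \eqref{contr}, and with $z$ using \eqref{speed}. Since $e^{c_0t-|j-k|}\le e^{-|j-k|/2}$ for $|j-k|>2c_0t$, this gives \eqref{local}.
\end{proof}

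Although Lemma \ref{lem:stab} concerns only means, it also controls the fluctuations.

\begin{lemma}\label{lem:fluct}
For all $z$, $k$ and $t\ge0$,
$$\Big\|\sup_{t\le s\le t+1}|X_k(s)-M_k(s,z)|\Big\|_*\le C\sqrt{(1+t)\ln(2+t)} .$$
\end{lemma}

\begin{proof}
Divide $[0,t]$ into $\lceil t\rceil$ intervals $[t_n,t_{n+1}]$ of length at most one. The martingale $Y_n=M_k(t-t_n,Z(t_n))$ runs from $M_k(t,z)$ to $X_k(t)$. Let $Z'$ be the solution restarted from $Z(t_n)$ with independent noise, and let $\E'$ integrate over that noise. The Markov property and \eqref{local} give
$$|Y_{n+1}-Y_n|\le C+\E'\big[X(t_{n+1})-X'(t_{n+1})\big]_{k,t} .$$
Conditionally on the past at time $t_n$, \eqref{path} shows that $\|X_j(t_{n+1})-X_j'(t_{n+1})\|_*\le C$ for every $j$. The increment therefore has conditional norm at most $C\sqrt{\ln(2+t)}$. This proves the bound for $X_k(t)-M_k(t,z)$.

Now let $Z'$ be an independent copy of $Z$ started from $z$. The supremum in the statement is at most $\E'\sup_{t\le s\le t+1}|X_k(s)-X_k'(s)|$. We apply \eqref{path} from time $t$ and use the bound just proved for each $X_j(t)-X_j'(t)$.
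\end{proof}

Define the deterministic operators $(T_tx)_k=M_k(t,(x,\sigma))$ with $\sigma\equiv1$. They are monotone by Theorem \ref{thm:comp}. They also nearly form a semigroup, and they move planes at a nearly constant speed.

\begin{lemma}\label{lem:vel}
(i) For all $x$ and $s,t\ge0$,
\begin{equation}\label{semi}
\sup_k|(T_{t+s}x-T_tT_sx)_k|\le C\sqrt{1+s}\,\ln(2+s+t).
\end{equation}

(ii) There exists a Lipschitz function $\V$ such that $m_p(t)=(T_t\ell_p)_0$ satisfies, for all $p\in\R^d$ and $t\ge0$,
\begin{equation}\label{plane}
|m_p(t)-t\V(p)|\le C\sqrt{1+t}\,\ln(2+t).
\end{equation}
\end{lemma}

\begin{proof}
We have $(T_{t+s}x)_k=\E M_k(t,Z(s))$. By \eqref{local}, this differs from $(T_tT_sx)_k$ by at most $C+\E[X(s)-T_sx]_{k,t}$. Lemma \ref{lem:fluct} then gives \eqref{semi}.

Translation invariance and \eqref{contr} yield, for all $a\in\R$,
\begin{equation}\label{flat}
\big|(T_t(\ell_p+a))_k-p\cdot k-a-m_p(t)\big|\le C .
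\end{equation}
Combining this with \eqref{semi} and \eqref{contr}, we find
\begin{equation}\label{add}
|m_p(t+s)-m_p(t)-m_p(s)|\le C\sqrt{1+s}\,\ln(2+s+t).
\end{equation}
Taking $s=t=2^n$, we see that $2^{-n}m_p(2^n)$ has a limit $\V(p)$ and that
$$|m_p(2^n)-2^n\V(p)|\le C(n+1)2^{n/2}.$$
For $r\le1$, \eqref{path} with $X'(s)=\ell_p+sF_0(\ell_p)$ gives $|m_p(r)-rF_0(\ell_p)|\le C$. Hence $|m_p(r)-r\V(p)|\le C$.

A general $t$ is the sum of some $r\in[0,1)$ and distinct powers $2^n\le t$. Adding these one at a time in \eqref{add}, with $s=2^n$, proves \eqref{plane}.

Finally, \eqref{local} gives $|m_p(t)-m_{p'}(t)|\le C+C(1+t)|p-p'|$, so $\V$ is Lipschitz.
\end{proof}

\section{Convergence to the effective equation -- The proof of Theorem \ref{thm:homo}}\label{sec:conv}

Constants may now depend on $R$ and $u_0$. Let $x^0_k=\e^{-1}u_0(\e k)$. We claim that, for $0\le t\le R$,
\begin{equation}\label{det}
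\sup_k\big|\e(T_{t/\e}x^0)_k-u(\e k,t)\big|\le C\e^{1/4}|\ln\e| .
\end{equation}
We prove the upper bound. The lower bound is symmetric, with the inf-convolution replaced by a sup-convolution.

Let $A\ge1$ be a Lipschitz constant of $u$, let $\delta=\e^{1/4}$, and set
$$u^\delta(\xi,s)=\min_{\xi'\in\R^d,\ s'\ge0}\Big(u(\xi',s')+\frac{|\xi-\xi'|^2+|s-s'|^2}{2\delta}\Big).$$
Any minimizer $(\xi',s')$ lies within distance $2A\delta$ of $(\xi,s)$, and $|u^\delta-u|\le C\delta$. If $s\ge s_0=3A\delta$, then $s'>0$, and $(p,q)=\delta^{-1}(\xi-\xi',s-s')$ belongs to the subdifferential of $u$ at $(\xi',s')$. Therefore $q\ge\V(p)$. Using the same point $(\xi',s')$ as a competitor, we get, for all $\zeta$ and $0\le h\le s$,
\begin{equation}\label{parab}
u^\delta(\zeta,s-h)\le u^\delta(\xi,s)+p\cdot(\zeta-\xi)-h\V(p)+\frac{|\zeta-\xi|^2+h^2}{2\delta}.
\end{equation}

Fix $t\in(0,R]$ and put
$$K=\lceil t\e^{-1/2}\rceil,\qquad\tau=\frac t{\e K}\le\e^{-1/2},\qquad\phi^n_k=\e^{-1}u^\delta(\e k,s_0+n\e\tau).$$
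By \eqref{parab}, for each $n$ and $k$ there is $p$ such that, for all $j$,
$$\phi^n_j\le\phi^{n+1}_k+p\cdot(j-k)-\tau\V(p)+\frac\e{2\delta}\big(|j-k|^2+\tau^2\big).$$
We apply the monotone operator $T_\tau$ to both sides and evaluate at $k$. Removing the quadratic term with \eqref{local}, and then using \eqref{flat} and \eqref{plane}, we obtain
$$(T_\tau\phi^n)_k-\phi_k^{n+1}\le C\sqrt{1+\tau}\,\ln(2+\tau)+C\frac\e\delta(1+\tau)^2\le C\e^{-1/4}|\ln\e| .$$
This is uniform in $k$. Hence \eqref{semi} and \eqref{contr} give, for $0\le n<K$,
$$T_{(K-n)\tau}\phi^n\le T_{(K-n-1)\tau}\phi^{n+1}+C\e^{-1/4}|\ln\e| .$$
Summing over $n$ yields $\e T_{t/\e}\phi^0\le\e\phi^K+C\e^{1/4}|\ln\e|$. Since $\e|\phi^0_k-x^0_k|\le C\delta$ and $|\e\phi^K_k-u(\e k,t)|\le C\delta$, one more use of \eqref{contr} proves \eqref{det}.

For a general initial configuration $z$, and for $|\e k|\le R$ and $t\le R$, \eqref{local} gives
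$$\e\big|M_k(t/\e,z)-(T_{t/\e}x^0)_k\big|\le C(\eta+\e).$$
Finally, for $\lambda>0$, Lemma \ref{lem:fluct} and a union bound over sites and unit time intervals give
\begin{multline*}
\P\Big(\sup_{|\e k|\le R,\ s\le R/\e}\e|X_k(s)-M_k(s,z)|>\lambda\e^{1/4}|\ln\e|\Big)\\
\le C\e^{-d-1}\exp\big(-c\lambda^2\e^{-1/2}|\ln\e|\big).
\end{multline*}
The theorem follows by taking $\lambda$ large. \qed

\section{The direction of the collective motion -- The proof of Theorem \ref{thm:dir}}\label{sec:dir}

We bound the velocity from below by a dissipation, and then show that the dissipation cannot be small. Let $\Lambda$ be large enough for \eqref{H} to hold. Put $\pi^i=\nu^{3-i}/(\nu^1+\nu^2)$ and write
$$\bar b=-\pi^1\psi^1_y-\pi^2\psi^2_y=f_0-\bar\psi_y,\qquad\text{with $\bar\psi$ periodic}.$$
Since $\V$ is continuous, it suffices to consider $p\in\mathbb Q^d$.

\medskip\noindent{\bf Step 1:} Reduction to a periodic array.

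Take $N$ large with $Np\in\Z^d$. Consider \eqref{model} with $N$-periodic noise, for configurations such that $x-\ell_p$ and $\sigma$ are $N$-periodic. This is a finite system indexed by $(\Z/N\Z)^d$. The proofs in Sections \ref{sec:comp} and \ref{sec:vel} apply to it with constants independent of $N$, provided that $z''$ in Lemma \ref{lem:stab} is periodized. They give $m^N_p(t)$ and $V_N$ satisfying \eqref{plane}.

Apply \eqref{speed} with $Q$ a fundamental cube centered at the origin, bounding $\delta_k(t)$ outside $Q$ by iterating \eqref{path}. This shows that $m_p^N(t)\to m_p(t)$ for each $t$. Hence $V_N\to\V(p)$ as $N\to\infty$.

Identify configurations whose positions differ by a common integer. Since $U''\ge\kappa_0$, the squared distance from $x-\ell_p$ to the constants is a Lyapunov function. The process therefore has a unique invariant probability, with finite moments of all orders and smooth positive densities $\rho^\sigma(x)$. By uniqueness it is translation invariant. Writing $\la\cdot\ra$ for its expectation and $\rho=\sum_\sigma\rho^\sigma$, we have $V_N=\la F_k+b_k\ra$.

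On balls of radius $r=(1+\max_k|F_k(x)|)^{-1}$, the rescaled stationary system has bounded coefficients, and its nonzero couplings are at least a constant times $r^2$. The Harnack inequality for cooperative systems \cite{BuS} and interior gradient estimates thus bound $|D\ln\rho^\sigma|$ by a power of $1/r$. So $\ln\rho^\sigma$ and its gradient grow polynomially, which justifies the integrations by parts below.

From now on, constants are independent of $N$, $p$ and $\Lambda$. With sums taken over one period, let
$$\mathcal H_0(x)=\sum_{k,i}U(x_{k+e_i}-x_k),\qquad\mathcal H=\mathcal H_0+\sum_k\big(\bar\psi(x_k)-f_0x_k\big),$$
and define
$$I_k=-\p_k(\ln\rho+\mathcal H),\qquad r_k=\rho^{-1}\sum_\sigma\big(b_k-\bar b(x_k)\big)\rho^\sigma .$$

\medskip\noindent{\bf Step 2:} We have $\la r_k^2\ra\le C/\Lambda$.

Test the stationary equation with $\phi=\ln\rho^\sigma+\mathcal H_0-\sum_k\ln\pi^{\sigma_k}(x_k)$. Since $F_k=-\p_k\mathcal H_0$, the motion of motor $k$ contributes
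$$\big\la\p_k\phi\,(F_k+b_k-\p_k\ln\rho^\sigma)\big\ra=\big\la\p_k\phi\,\big(b_k-(\ln\pi^{\sigma_k})_y-\p_k\phi\big)\big\ra\le C .$$
For fixed values of the other conformations, let $a_i=\nu^i(x_k)\rho^\sigma$ with $\sigma_k=i$, and let $\sum'$ denote the sum over these values. The switching of motor $k$ contributes
$$-\Lambda\sum\nolimits'\int(a_1-a_2)\ln\frac{a_1}{a_2}\,dx\le-\Lambda\sum\nolimits'\int\frac{(a_1-a_2)^2}{a_1+a_2}\,dx .$$
The contributions sum to zero and do not depend on $k$. Hence the last sum of integrals is at most $C/\Lambda$. On the other hand,
$$r_k\rho=\frac{\psi_y^2-\psi^1_y}{\nu^1+\nu^2}(x_k)\sum\nolimits'(a_1-a_2)\qquad\text{and}\qquad\sum\nolimits'(a_1+a_2)\le C\rho .$$
The Cauchy-Schwarz inequality gives the claim.

\medskip\noindent{\bf Step 3:} We have $2f_0V_N\ge\la I_k^2\ra-\la r_k^2\ra$.

Summing the stationary equations over $\sigma$ gives $\sum_k\p_k\big((I_k+r_k)\rho\big)=0$. Moreover, $\la I_k+r_k\ra=V_N$. We test this equation with $\ln\rho+\mathcal H_0+\sum_k\bar\psi(x_k)$, which is single-valued and has $k$-th derivative $f_0-I_k$. By translation invariance,
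$$f_0V_N=\la I_k(I_k+r_k)\ra\ge\tfrac12\la I_k^2\ra-\tfrac12\la r_k^2\ra .$$

\medskip\noindent{\bf Step 4:} We have $\la I_k^2\ra\ge c$.

Fix an integer $R$ with $|f_0|R^d-d\kappa_1R^{d-1}\ge1$, and let $N>R$. Let $B$ be a cube of $R^d$ sites, $\mathbf e=\operatorname{sgn}(f_0)\1_B$, and
$$\mathcal D(x)=\mathcal H(x)-\mathcal H(x+\mathbf e)=|f_0|R^d-\big(\mathcal H_0(x+\mathbf e)-\mathcal H_0(x)\big).$$
Only the $2dR^{d-1}$ bonds leaving $B$ contribute to the last difference, and $U(a\pm1)-U(a)\le\pm U'(a)+\kappa_1/2$. By translation invariance, the terms $\pm U'$ on opposite faces cancel in expectation. Thus $\la\mathcal D\ra\ge1$.

Disintegrate $\rho\,dx$ along the lines $s\mapsto x+s\mathbf e$. On each line, let $\mu$ be the conditional law, and let $\gamma$ be the probability proportional to $e^{-\mathcal H(x+s\mathbf e)}ds$. The change of variable $s\mapsto s+1$ gives $\int e^{\mathcal D}d\gamma=1$, so $\int\mathcal D\,d\gamma\le0$ by Jensen's inequality.

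Along the line, $\mathcal H$ is the sum of a function with second derivative at least $\kappa_0$ and a function of oscillation at most $R^d\operatorname{osc}\bar\psi$. By the Bakry-\'Emery and Holley-Stroock theorems, $\gamma$ satisfies a logarithmic Sobolev inequality with a constant depending only on these two bounds. By the Otto-Villani theorem, the Wasserstein distance then satisfies
$$\mathcal W_2(\mu,\gamma)^2\le C\int\Big|\p_s\ln\frac{d\mu}{d\gamma}\Big|^2d\mu=C\int\Big|\sum_{k\in B}I_k\Big|^2d\mu ;$$
see \cite{BGL} for all three results. Since $|\p_s\mathcal D|\le2d\kappa_1R^{d-1}$, we have $\int\mathcal D\,d\mu\le C\,\mathcal W_2(\mu,\gamma)$. Averaging over the lines gives
$$1\le\la\mathcal D\ra\le C\la I_k^2\ra^{1/2}.$$

Steps 2--4 yield $2f_0V_N\ge c-C/\Lambda$. We conclude by fixing any sufficiently large $\Lambda$ and letting $N\to\infty$. \qed

\section{The density along the filament -- The proof of Theorem \ref{thm:dens}}\label{sec:dens}

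\noindent{\bf Proof of (i).} The comparison principle for \eqref{HJ} gives $a\le u_\xi\le1/a$. So $u(\cdot,t)$ has an inverse $\Xi(\cdot,t)$, and $\Xi$ is Lipschitz. By \eqref{det} and \eqref{contr},
$$\sup_k|\e M_k(t/\e,z^\e)-u(\e k,t)|\to0 .$$

Let $g\in C_c(\R)$ and let $R$ be large. If $|\e k|\ge R$ and $\e X_k(t/\e)\in\operatorname{supp}g$, then $|X_k(t/\e)-M_k(t/\e,z^\e)|\ge a|k|/2$. By Lemma \ref{lem:fluct}, the probability that this happens for some such $k$ tends to zero. Applying Theorem \ref{thm:homo} to the other indices, we get, in probability,
$$\e\sum_kg(\e X_k(t/\e))\to\int g(u(\xi,t))\,d\xi=\int g(x)\,\Xi_x(x,t)\,dx .$$

If a smooth $\varphi$ touches $\Xi$ from above, then $\varphi_x\in[a,1/a]$ at the contact point, and the local inverse of $\varphi$ in $x$ touches $u$ from below. Hence $-\varphi_t/\varphi_x\ge\V(1/\varphi_x)$. With the symmetric argument, this shows that $\Xi$ is a viscosity solution of
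$$\Xi_t+J(\Xi_x)=0,\qquad J(n)=n\V(1/n).$$
In one space dimension, the derivative of a Lipschitz viscosity solution of this equation is the entropy solution of $n_t+J(n)_x=0$, because both are vanishing viscosity limits; see also \cite{KR}. \qed

\medskip\noindent{\bf Proof of (ii).} Let $Z$ start from $(\ell_p,\sigma\equiv1)$. Let $Z'$ consist of independent motors under zero force, with the same initial data and noise. We have $|X_j'(s)-pj|\le Cs+\sqrt2|W_j(s)|$. By dominated convergence, $\sup_k\E|F_k(X'(s))|\to0$ as $p\to\infty$, locally uniformly in $s$.

With $\delta_k$ as in Lemma \ref{lem:basic}, inequality \eqref{gron} below holds with the extra term $C\int_0^t\E|F_k(X'(s))|\,ds$. Gronwall's lemma gives $m_p(t)\to\E X_0'(t)$. Since \eqref{plane} is uniform in $p$ and $|\E X'_0(t)-tv(0)|\le C$, we obtain, for every $t\ge1$,
$$\limsup_{p\to\infty}|\V(p)-v(0)|\le Ct^{-1/2}\ln(2+t).$$
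It remains to let $t\to\infty$. \qed

\section{The case of slow switching -- The proof of Theorem \ref{thm:fail}}\label{sec:fail}

\noindent{\bf Proof of (i).} For $r_0$ large there is a smooth, even and convex $U$ with $2U''\le\kappa$ and $U'=(f_2-f_1)/4$ on $[r_0,\infty)$. Let $F$ be the force \eqref{springs} plus the load $(f_1+f_2)/2$. A motor which is at least $r_0$ ahead of both neighbors feels the force $f_1$. One which is at least $r_0$ behind both feels $f_2$.

Take $x_k^\e=(-1)^k\e^{-1/2}$. Let $Z'$ consist of independent motors with the same initial data and noise as $Z$, under the force $f_1$ for even $k$ and $f_2$ for odd $k$. Let $Q=\{|k|\le\e^{-2}\}$. Let $\tau$ be the first time at which, for some bond meeting $Q$, the even motor of $Z'$ leads the odd one by at most $r_0$.

Using \eqref{single} with $\gamma=(v(f_1)-v(f_2))/2$ and $a=\e^{-1/2}/2$, we find, for small $\e$,
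$$\P(\tau<\infty)\le C\e^{-2}\exp(-c\e^{-1/2}).$$
Up to time $\tau$, the process $Z'$ satisfies the equations \eqref{model} for $k\in Q$. Since the drifts are bounded, $\delta_k(s)\le C(1+s)$ for all $k$. Hence \eqref{speed} gives, for $l=0,1$,
$$\delta_l(t/\e)\le C(1+t/\e)\exp(c_0t/\e-\e^{-2})\to0 .$$
So $\e X_l(t/\e)$ and $\e X_l'(t/\e)$ have the same limit in probability, and \eqref{single} identifies it. \qed

\medskip\noindent{\bf Proof of (ii).} We choose data for which a larger force delays the release from the potential. For a smooth $h>0$ and $A>0$, take
$$\psi^1_y=A\sin2\pi y,\qquad\psi^2=0,\qquad\nu^1=h(\sin2\pi y),\qquad\nu^2=1 .$$
Let $f=As$ with $0<s<1$. For all smooth periodic $\varphi$, the invariant measure satisfies
$$\int\big(\varphi''+A(s-\sin2\pi y)\varphi'-\nu^1\varphi\big)\,d\mu^1+\int\varphi\,d\mu^2=0 .$$
Divide by $A$ and let $A\to\infty$. For any limit point $(\mu_\infty^1,\mu_\infty^2)$, the measure $(s-\sin2\pi y)\mu_\infty^1$ is a constant multiple of $dy$. The constant is zero, because $s-\sin2\pi y$ changes sign. So $\mu_\infty^1$ is supported on $\{\sin2\pi y=s\}$.

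The choice $\varphi=1$ now shows that $\mu_\infty^2$ has mass $h(s)/(1+h(s))$. By \eqref{v},
$$\frac{v(As)}A\to\frac{s\,h(s)}{1+h(s)} .$$
If $h(1/4)=1$ and $h(1/2)=1/9$, this limit is $1/8$ for $s=1/4$ and $1/20$ for $s=1/2$. Hence $v(A/4)>v(A/2)$ for large $A$. \qed

\appendix
\section{The proof of Lemma \ref{lem:basic}}

{\bf Step 1:} The proof of (ii).

Let $k\in Q$. The two drifts at $k$ differ by at most
$$C\Big(\1_{\{S_k\ne S_k'\}}+\sum_{|j-k|\le1}|X_j-X_j'|\Big).$$
Equal conformations can separate only at an atom of $\Pi_k$ lying between the two rates. The intensity of such atoms is at most $C\sum_{|j-k|\le1}|X_j-X_j'|$. Therefore
\begin{equation}\label{gron}
\delta_k(t)\le\delta_k(0)+C\int_0^t\sum_{|j-k|\le1}\delta_j(s)\,ds .
\end{equation}
Since the $\delta_k$ are nondecreasing, Gronwall's lemma for $\sum_ke^{-|k-l|}\delta_k(t)$ gives \eqref{speed}.

\medskip\noindent{\bf Step 2:} The proof of (iii).

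Whatever the conformations, for $t\le1$ we have
\begin{multline*}
|X_k(t)-X_k'(t)|\le|x_k-x_k'|+C+\sqrt2\sup_{s\le1}|W_k(s)-W_k'(s)|\\
+\kappa\int_0^t\sum_{|j-k|\le1}|X_j(s)-X_j'(s)|\,ds .
\end{multline*}
The same weighted summation, now pathwise, gives \eqref{path}.

\medskip\noindent{\bf Step 3:} The proof of (i).

The system frozen outside $\{|k|\le N\}$ has Lipschitz drift and bounded jump rates, so it has a unique solution $Z^N$. The weighted Gronwall argument gives, uniformly in $N$,
$$\E\sup_{s\le t}|X_k^N(s)|\le C_t\sum_je^{-|j-k|}(1+|x_j|).$$
For $N'>N$, apply \eqref{speed} to $Z^N$ and $Z^{N'}$ with $Q=\{|k|\le N\}$. It follows that each coordinate is Cauchy in $L^1$, locally uniformly in time. The limit solves \eqref{model} and satisfies the same moment bound. By the Borel-Cantelli lemma, it almost surely has polynomial growth at all times. Uniqueness follows from \eqref{speed} with $Q=\Z^d$, and it implies the Markov property. \qed

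\begin{thebibliography}{99}
\bibitem{BM} C. Baesens and R. S. MacKay, A novel preserved partial order for cooperative networks of units with overdamped second order dynamics, and application to tilted Frenkel-Kontorova chains, \emph{Nonlinearity} 17 (2004).
\bibitem{BGRS} C. Bahadoran, H. Guiol, K. Ravishankar and E. Saada, Euler hydrodynamics of one-dimensional attractive particle systems, \emph{Ann. Probab.} 34 (2006).
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991).
\bibitem{BuS} J. Busca and B. Sirakov, Harnack type estimates for nonlinear elliptic systems and applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004).
\bibitem{CJ} D. Chafa\"i and A. Joulin, Intertwining and commutation relations for birth-death processes, arXiv:1011.2331.
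\bibitem{CS} S. Chatterjee and P. E. Souganidis, Convergence of deterministic growth models, arXiv:2108.00538.
\bibitem{CHK} M. Chipot, S. Hastings and D. Kinderlehrer, Transport in a molecular motor system, \emph{M2AN Math. Model. Numer. Anal.} 38 (2004).
\bibitem{CFV} Z. Csah\'ok, F. Family and T. Vicsek, Transport of elastically coupled particles in an asymmetric periodic potential, \emph{Phys. Rev. E} 55 (1997).
\bibitem{DK} S. Della Corte and R. C. Kraaij, Large deviations for Markov processes with switching and homogenisation via Hamilton-Jacobi-Bellman equations, arXiv:2212.02282.
\bibitem{FIM} N. Forcadel, C. Imbert and R. Monneau, Homogenization of accelerated Frenkel-Kontorova models with $n$ types of particles, arXiv:0906.1722.
\bibitem{FT} J. Fritz and B. T\'oth, Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas, \emph{Comm. Math. Phys.} 249 (2004).
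\bibitem{GG} J. Gravner and D. Griffeath, Random growth models with polygonal shapes, \emph{Ann. Probab.} 34 (2006).
\bibitem{JAP} F. J\"ulicher, A. Ajdari and J. Prost, Modeling molecular motors, \emph{Rev. Mod. Phys.} 69 (1997).
\bibitem{JP} F. J\"ulicher and J. Prost, Cooperative molecular motors, \emph{Phys. Rev. Lett.} 75 (1995).
\bibitem{KR} K. H. Karlsen and N. H. Risebro, A note on front tracking and the equivalence between viscosity solutions of Hamilton-Jacobi equations and entropy solutions of scalar conservation laws, \emph{Nonlinear Anal.} 50 (2002).
\bibitem{K} H. Kesten, On the speed of convergence in first-passage percolation, \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{KS} R. C. Kraaij and M. Schauer, A generator approach to stochastic monotonicity and propagation of order, arXiv:1804.10222.
\bibitem{MS} S. Mirrahimi and P. E. Souganidis, A homogenization approach for the motion of motor proteins, arXiv:1201.3747.
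\bibitem{N} R. Natalini, Convergence to equilibrium for the relaxation approximations of conservation laws, \emph{Comm. Pure Appl. Math.} 49 (1996).
\bibitem{PeS} M. A. Peletier and M. C. Schlottke, Large-deviation principles of switching Markov processes via Hamilton-Jacobi equations, arXiv:1901.08478.
\bibitem{PS} B. Perthame and P. E. Souganidis, Asymmetric potentials and motor effect: a homogenization approach, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
\bibitem{Re} F. Rezakhanlou, Continuum limit for some growth models II, \emph{Ann. Probab.} 29 (2001).
\bibitem{Se} T. Sepp\"al\"ainen, Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process, \emph{Ann. Probab.} 27 (1999).
\bibitem{Set} S. Sethuraman, Notes on hydrodynamic limits and related topics, arXiv:2608.20252.
\bibitem{Ve} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
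\bibitem{VFS} A. Vilfan, E. Frey and F. Schwabl, Elastically coupled molecular motors, \emph{Eur. Phys. J. B} 3 (1998).
\bibitem{Y} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg-Landau models, \emph{Lett. Math. Phys.} 22 (1991).
\end{thebibliography}

\end{document}
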